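\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A chaotic dark energy multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phantom energy and a negative cosmological constant are known to produce an infinite chain of identical universes, separated by equally spaced big rips. We determine which spacings become possible when the universes also contain standing scalar waves of short wavelength, with their back-reaction included exactly. A bounded sequence of lifetimes occurs, to any prescribed accuracy, if and only if the radiation contents corresponding to consecutive terms differ at most by the factor $(1+\sin\pi s)/(1-\sin\pi s)$, where $s=2/|1+3w|$. There are chains in which no two universes are isometric. We also prove that, with no added matter, the original chain is nonlinearly unstable to gravitational waves. The results hold for every $w<-1$ other than $-5/3$. The rips are crossed by a rule which is analytic continuation when $w=-1-1/(3n)$.
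\end{abstract}

\maketitle

A theory with many universes is of most interest when it allows them to differ. The point is as old as relativistic cyclic cosmology: Tolman noticed that entropy production makes the cycles of an oscillating universe grow, so that the periodic solution is a poor guide to the others \cite{Tolman}. A similar question arises for phantom energy, a fluid with equation of state parameter $w<-1$ that drives the scale factor to infinity in a finite time, at the big rip \cite{Caldwell}.

If a negative cosmological constant is added, a flat universe both begins and ends at a rip \cite{DKS}. Robles-P\'erez, Mart\'{\i}n-Moruno, Rozas-Fern\'andez and Gonz\'alez-D\'{\i}az observed that the solution then repeats itself for all time, and read it as a multiverse of identical universes with a common lifetime \cite{RMRG}. It was later pointed out that the formula for the scale factor stays positive across the rips when $w=-1-1/(3n)$, and that the scenario survives the addition of a matter term to the Friedmann equation \cite{GMY}. With such a term the universes are still copies of one another.

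Perturbations of a single rip have been studied in Refs.~\cite{Giovannini,BarrowLip}, and the passage of test fields through it in Refs.~\cite{Galkina,Oliveira}. More is known about crunches. Tolley and Turok matched a free field and its momentum across one by means of Bessel functions \cite{Tolley}, as we shall do at a rip. Linear perturbations have been followed through repeated crunches \cite{Erickson}, and nonlinear junction rules have been classified \cite{LeFloch}. Parametric resonance is also a known hazard for nonsingular periodic universes \cite{Graham}.

Chaos, in turn, has been found in closed Friedmann models with a scalar field, both when they are continued through $a=0$ \cite{Calzetta} and when they bounce \cite{Cornish}. The closest precedent for the kind of statement made here comes from celestial mechanics. In the Sitnikov problem every sequence of sufficiently long return times is realized by some orbit \cite{Moser}.

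In this paper we show that the multiverse of Ref.~\cite{RMRG} has the same freedom once it contains scalar radiation, and we find the sharp restriction on its sequence of lifetimes. We then show that gravitational waves destabilize it even without extra matter. To our knowledge neither result has been obtained before.

We use units with $8\pi G=1$ and $\Lambda=-3$, assume $w<-1$ and $w\neq-5/3$, and set
\begin{equation}
\gamma=-3(1+w),\qquad q=\frac2\gamma,\qquad s=\frac{q}{1+q}=\frac{2}{|1+3w|}.
\end{equation}
Thus $q\neq1$, $0<s<1$ and $s\ne1/2$. The scale factor is normalized so that the phantom density is $3a^\gamma$. The solution of Ref.~\cite{RMRG} is then $a=|\cos(t/q)|^{-q}$, with lifetime $t_u=2\pi/\gamma$.

As radiation we take three minimally coupled massless complex fields, with Lagrangian $-\sum_j\partial_\alpha\chi_j\partial^\alpha\bar\chi_j$. They are put in the configuration $\chi_j=f(t)e^{ikx^j}$, $j=1,2,3$, with $f$ real, an ansatz familiar from Q-lattices \cite{Donos}. Their stress tensor is exactly homogeneous and isotropic, with density $3(\dot f^2+k^2f^2/a^2)$ and pressure $3\dot f^2-k^2f^2/a^2$. The metric is therefore still flat Friedmann, and the field equations are
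\begin{gather}
H^2=a^\gamma-1+E,\qquad E=|\dot X|^2+\frac{W(X)}{a^2},\label{F1}\\
\dot H=\frac\gamma2a^\gamma-3|\dot X|^2-\frac{W}{a^2},\qquad
\frac{d}{dt}\bigl(a^3\dot X\bigr)=-\frac a2\nabla W,\label{F2}
\end{gather}
with $X=f$ and $W=k^2f^2$. Gravitational waves will obey the same equations with $X\in\mathbb R^2$, so for now we allow any analytic $W\geq0$. It follows from Eq.~\eqref{F2} that
\begin{equation}\label{mono}
\frac{d}{dt}(a^2E)=-4Ha^2|\dot X|^2,\qquad \frac{d}{dt}(a^6E)=4Ha^4W .
\end{equation}
Hence $E$, and with it $X$, cannot blow up in finite time while $a$ stays in a compact subset of $(0,\infty)$.

We must first say how a solution passes through a rip. Let $a_1=2^{1/\gamma}$, and call a piece of solution with $a\geq a_1$ a \emph{leg}. On a leg $H^2\geq a^\gamma/2$, so $a$ is monotonic. Define $y$ by $a=|y|^{-q}$, with $y<0$ before the rip and $y>0$ after it, and let $P=a^3\dot X$. Equation~\eqref{F1} becomes
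\begin{equation}\label{D}
q\dot y=\sqrt D,\qquad D=1-y^2+|y|^{2+6q}|P|^2+|y|^{2+2q}W\geq\tfrac12 .
\end{equation}
Thus $y$ can serve as time, and an expanding leg reaches a rip at finite $t$.

Since $dP/dy=-\frac q2|y|^{-q}\nabla W/\sqrt D$, the momentum generally diverges at the rip when $q>1$. To subtract the divergence, let $G$ be an odd function on $0<|y|<1$ with
\begin{equation}
\frac{dG}{dy}=\frac{q|y|^{-q}}{\sqrt{1-y^2}} .
\end{equation}
For $q<1$ we take the solution that vanishes at $y=0$, and for even $q$ the meromorphic one. For other $q>1$ a multiple of $\sgn y$ remains free, and any fixed choice will do. In all cases
\begin{equation}\label{G0}
\frac{G(y)}{G_0(y)}\to1\quad(y\to0),\qquad G_0(y)=\frac{q}{1-q}\sgn(y)|y|^{1-q}.
\end{equation}
With $Q=P+\frac12G\,\nabla W$ the equations of motion read
\begin{equation}\label{reg}
\frac{dX}{dy}=\frac{q|y|^{3q}P}{\sqrt D},\qquad
\frac{dQ}{dy}=\frac q2|y|^{-q}\left[\frac1{\sqrt{1-y^2}}-\frac1{\sqrt D}\right]\nabla W
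+\frac{q|y|^{3q}G}{2\sqrt D}\,(\operatorname{Hess}W)P .
\end{equation}
For bounded $(X,Q)$ we have $P=O(1+|y|^{1-q})$, and the square bracket is $O(|y|^{2+2q})$. The right-hand sides, and all their derivatives with respect to $(X,Q)$, are therefore continuous at $y=0$, where they vanish. So any value of $(X,Q)$ at $y=0$ determines a unique solution on both legs, which depends smoothly on that value.

Conversely, on an expanding leg $a^2E$ is bounded by Eq.~\eqref{mono}. Then $X$ is bounded, the bracket is again $O(|y|^{2+2q})$, and integration gives $P=O(1+|y|^{1-q})$. By Eq.~\eqref{reg}, $X$ and $Q$ have limits at the rip.

We continue each solution by keeping $t$, $X$ and $Q$ continuous. A solution with rips at times $t_n$, $n\in\mathbb Z$, will be called a \emph{chain}. For $X=0$ the rule gives back the multiverse of Ref.~\cite{RMRG}. For $w<-5/3$, where $q<1$, it says that the field and its canonical momentum are continuous. For $w=-1-1/(3n)$, where $q=2n$, Eqs.~\eqref{D} and \eqref{reg} are analytic at $y=0$, and the rule is just analytic continuation in $t$.

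We now return to the scalar waves. One expects them to act at large $k$ as a radiation fluid, $E=I/a^4$, with a constant content $I\geq0$. We call the solutions of
\begin{equation}\label{avg}
H^2=h(a)=a^\gamma-1+\frac I{a^4}
\end{equation}
\emph{averaged} universes. The function $a^4-a^{\gamma+4}$ has its maximum at $a_c=[4/(\gamma+4)]^{1/\gamma}$, with value $I_c=\gamma a_c^4/(\gamma+4)$. An averaged universe that starts at a rip bounces at some $a>a_c$ if $I<I_c$. It tends to $a_c$ if $I=I_c$, and collapses if $I>I_c$.

For $I<I_c$ we have $a\,dh/da=\gamma(1+h)-(\gamma+4)I/a^4\geq\gamma(h+1-I/I_c)>0$ along the solution. Taking $h$ as integration variable, the proper and conformal lifetimes are
\begin{equation}\label{TL}
T(I)=\int_0^\infty\frac{2\,dh}{\sqrt h\,[\gamma(1+h)-(\gamma+4)I/a^4]},\qquad
L(I)=\int_0^\infty\frac{2\,dh}{a\sqrt h\,[\gamma(1+h)-(\gamma+4)I/a^4]} .
\end{equation}
At fixed $h$, $a$ decreases as $I$ grows. Both functions are therefore continuous and strictly increasing. Moreover $T(0)=t_u$, and $T\to\infty$ as $I\to I_c$, where $h$ acquires a double zero. Hence $T$ has a continuous inverse $I(T)$ on $[t_u,\infty)$. The lower bound on the denominator also gives
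\begin{equation}\label{Tbound}
T(I)\leq t_u\,(1-I/I_c)^{-1/2}.
\end{equation}
Our main result involves the constant
\begin{equation}\label{mu}
\mu=\frac{1+\sin\pi s}{1-\sin\pi s}>1 .
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{For a bounded sequence $(T_n)_{n\in\mathbb Z}$ of positive numbers the following are equivalent.}

\emph{(a) For every $\delta>0$ and every sufficiently large $k$, Eqs.~\eqref{F1} and \eqref{F2} with $W=k^2f^2$ have a chain such that $|t_{n+1}-t_n-T_n|<\delta$ for all $n$.}

\emph{(b) For all $n$ one has $T_n\geq t_u$, $I(T_{n+1})\leq\mu I(T_n)$ and $I(T_n)\leq\mu I(T_{n+1})$.}

\emph{The threshold for $k$ in (a) depends on the sequence only through an upper bound for it.}
\medskip

The mechanism is that the radiation content is nearly conserved inside each universe but jumps at each rip. The size of the jump depends on the phase with which the wave arrives. That phase depends in turn, and very sensitively, on the content itself. We establish these facts in order.

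Let a prime denote the derivative with respect to conformal time $\eta$, put $\cH=a'/a$, and introduce the complex amplitude $z=a(kf+if')$, for which $|z|^2=a^4E$. The field equations give
\begin{gather}
z'=-ikz+\cH\bar z,\qquad \cH^2=a^{\gamma+2}-a^2+\frac{|z|^2}{a^2},\label{z}\\
\cH'=\Bigl(1+\frac\gamma2\Bigr)a^{\gamma+2}-a^2-\frac{2(\operatorname{Im}z)^2}{a^2},\qquad
a''=\Bigl(2+\frac\gamma2\Bigr)a^{\gamma+3}-2a^3+\frac{\operatorname{Re}z^2}{a}.\label{app}
\end{gather}
From the first of these we obtain the identities
\begin{equation}\label{ident}
\Bigl[e^{ik\eta}\Bigl(z+\frac{i\cH}{2k}\bar z\Bigr)\Bigr]'=\frac{ie^{ik\eta}}{2k}\bigl(\cH'\bar z+\cH^2z\bigr),\qquad
(\operatorname{Im}z^2)'=-2k\operatorname{Re}z^2 .
\end{equation}
By the first identity and Gronwall's inequality, the relative change of $ze^{ik\eta}$ over an interval is $O(m)$ whenever
\begin{equation}\label{m}
m=\frac1k\Bigl[\sup|\cH|+\int\bigl(|\cH'|+\cH^2\bigr)d\eta\Bigr]
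\end{equation}
is small.

Consider first a bounded interval of conformal time on which $z$ is bounded and $a$ stays in a compact subset of $(0,\infty)$. There $m=O(1/k)$. By the second identity, $u=a'+\operatorname{Im}z^2/(2ka)$ satisfies
\begin{equation}
a'=u+O(1/k),\qquad u'=\Bigl(2+\frac\gamma2\Bigr)a^{\gamma+3}-2a^3+O(1/k).
\end{equation}
Without the error terms this is the equation of the averaged universes. Gronwall's inequality and a continuity argument now give the following statement.

\smallskip
(A) \emph{Take initial data in a compact set with $a>0$, and the averaged universe with the same initial $a$ and $a'$, which has $I=|z|^2$. On any bounded interval of $\eta$ on which its scale factor stays bounded and away from zero, the exact $a$ and $a'$ follow it to $O(1/k)$, and $ze^{ik\eta}$ is constant up to a relative error $O(1/k)$.}
\smallskip

Averaging fails close to a rip, which we place at $\eta=0$. There we rescale by $\epsilon=k^{-1/(1+q)}$:
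\begin{equation}
y=\epsilon Y,\qquad f=\epsilon^qF/k,\qquad P=\epsilon^{-q}\Pi,\qquad Q=\epsilon^{-q}K .
\end{equation}
Then $z=|Y|^{-q}F+i|Y|^q\Pi$ and $\Pi=K-G_\epsilon F$, where $G_\epsilon(Y)=\epsilon^{q-1}G(\epsilon Y)$. Equations~\eqref{D} and \eqref{reg} become
\begin{gather}
\frac{dF}{dY}=\frac{q|Y|^{3q}\Pi}{\sqrt D},\qquad
\frac{dK}{dY}=q|Y|^{-q}\left[\frac1{\sqrt{1-\epsilon^2Y^2}}-\frac1{\sqrt D}\right]F+\frac{q|Y|^{3q}G_\epsilon\Pi}{\sqrt D},\label{inner}\\
D=1-\epsilon^2Y^2+\epsilon^{2+4q}\bigl(|Y|^{2+2q}F^2+|Y|^{2+6q}\Pi^2\bigr),\qquad
k\,d\eta=\frac{q|Y|^q\,dY}{\sqrt D}.
\end{gather}
We regard Eq.~\eqref{inner} as a linear system for $(F,K)$ whose coefficients depend on the solution through $D$. Fix $R$ and let $k\to\infty$, with $|Y|\leq R$ and $(F,K)$ bounded. By Eq.~\eqref{G0}, $G_\epsilon/G_0\to1$ uniformly. The coefficients therefore converge uniformly to those obtained by putting $D=1$, $G_\epsilon=G_0$ and dropping the bracket. By Gronwall's inequality, bounded data at $Y=0$ or $Y=\pm R$ remain bounded, and the transfer matrices converge to those of the limit system. Also $k\eta\to\xi=s\sgn(Y)|Y|^{1+q}$.

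In the limit system $F_\xi=|Y|^{2q}\Pi$, $z=|Y|^{-q}(F+iF_\xi)$ and $F_{\xi\xi}-(2s/\xi)F_\xi+F=0$. Its solutions with continuous $F$ and $K$ are
\begin{equation}\label{bessel}
F=|\xi|^\nu\bigl[c_1J_{-\nu}(|\xi|)+c_2\sgn(\xi)J_\nu(|\xi|)\bigr],\qquad \nu=s+\tfrac12 ,
\end{equation}
with $c_1$ and $c_2$ real. Indeed, the first term is a nonzero multiple of $1-\xi^2/[2(1-2s)]+\cdots$. Its leading contributions to $\Pi$ and $G_0F$ cancel, leaving $K=O(|\xi|^{3-2s})$. The second term has $F(0)=0$, while $K$ tends to the same nonzero constant from both sides. Thus $c_1$ and $c_2$ are fixed nonzero multiples of $F(0)$ and $K(0)$.

The expansion $J_\nu(x)=\sqrt{2/\pi x}\,[\cos(x-\pi\nu/2-\pi/4)+O(1/x)]$ and its derivative show that $ze^{i\xi}$ tends to
\begin{equation}\label{inout}
\zeta=C\bigl(c_1e^{i\pi s/2}+ic_2e^{-i\pi s/2}\bigr)\quad(\xi\to-\infty),\qquad
B\zeta=C\bigl(c_1e^{-i\pi s/2}+ic_2e^{i\pi s/2}\bigr)\quad(\xi\to+\infty),
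\end{equation}
with $C=s^s\sqrt{2/\pi}$ and relative errors $O(1/|\xi|)$. Since $\cos\pi s\neq0$, $\zeta$ is an invertible real-linear function of $(F(0),K(0))$. We use it as a coordinate on the data at the rip, also for finite $k$. Eliminating $c_1$ and $c_2$, we find
\begin{equation}\label{B}
B\zeta=\frac{\zeta-i\sin(\pi s)\,\bar\zeta}{\cos\pi s},\qquad
\frac{|B\zeta|^2}{|\zeta|^2}=\frac{1+\sin^2\pi s-2\sin(\pi s)\sin(2\arg\zeta)}{\cos^2\pi s}.
\end{equation}
As the phase of $\zeta$ varies, this ratio covers exactly the interval $[1/\mu,\mu]$.

On the rest of a leg, $|Y|\geq R$, we have $a^{1/s}\leq kR^{-1-q}$. As long as $z$ is bounded, Eqs.~\eqref{z} and \eqref{app} give $a^{1/s}/\sqrt2\leq|\cH|=O(a^{1/s})$ and $\cH'=O(a^{2/s})$. Using $|d\eta|=|da|/(a|\cH|)$ we get $m=O(R^{-1-q})$. For large $R$ this keeps $z$ bounded, whichever end of this region we start from, and makes $ze^{ik\eta}$ nearly constant. In particular $m=O(1/k)$ on $|y|\geq y_0$, for each fixed $y_0>0$.

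The proper and conformal durations of the leg are the integrals of $q/\sqrt D$ and $q|y|^q/\sqrt D$ with respect to $y$. Here $D=1-y^2+|y|^{2+4q}|z|^2\geq1/2$, so the region $|y|<y_0$ contributes $O(y_0)$. Letting first $k\to\infty$, and then $R\to\infty$ and $y_0\to0$, we arrive at a second statement.

\smallskip
(B) \emph{Let $z_1$ be the value of $ze^{ik\eta}$ at the end $a=a_1$ of a leg, and suppose that $|\zeta|\leq M$ or $|z_1|\leq M$. Then $z_1=\zeta+o(1)|\zeta|$ if the leg precedes the rip, and $z_1=B\zeta+o(1)|\zeta|$ if it follows the rip. The durations of the leg differ by $o(1)$ from those of the averaged leg with $I=|z_1|^2$. Here $o(1)\to0$ as $k\to\infty$, uniformly for fixed $M$.}
\smallskip

We can now follow a whole universe. Let $\zeta$ range over a compact set on which $|B\zeta|^2<I_c$. Statement (B) takes the solution from the rip to $a=a_1$. Statement (A) takes it through the bounce and back to $a_1$, which it crosses transversally. Statement (B) then takes it to the next rip. Write $\Phi(\zeta)$ for the data there, and $\tilde T(\zeta)$ and $\tilde L(\zeta)$ for the exact proper and conformal lifetimes. For large $k$ these are smooth functions, by transversality and smooth dependence on data. Shifting the origin of $\eta$ to the second rip, we obtain, uniformly on the compact set,
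\begin{equation}\label{Phi}
\Phi(\zeta)=e^{-ik\tilde L(\zeta)}\bigl[B\zeta+o(1)|\zeta|\bigr],\qquad
\tilde T(\zeta)=T(|B\zeta|^2)+o(1),\qquad \tilde L(\zeta)=L(|B\zeta|^2)+o(1).
\end{equation}

Let us prove that (b) implies (a). We use the method of stretching along paths \cite{Papini}, which does not require the phase $k\tilde L$ to be known modulo $2\pi$. Put $I_n=j^{1-\theta}\max\{I(T_n),j\}^\theta$. For small $j>0$ and $\theta<1$ close to $1$, we have $|T(I_n)-T_n|<\delta/2$ for all $n$, and $\mu^{-\theta}\leq I_{n+1}/I_n\leq\mu^\theta$. Choose $d>0$ so small that the intervals $\Delta_n=[I_n-d,I_n+d]$ have three properties. They lie in one compact subinterval of $(0,I_c)$. On $\Delta_n$ one has $|T(I)-T_n|<3\delta/4$. The ratio of any point of $\Delta_n$ to any point of $\Delta_{n-1}$ lies strictly between $1/\mu$ and $\mu$. These choices depend only on $w$, $\delta$ and an upper bound for the $T_n$. Define the compact sets
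\begin{equation}
\mathcal R_n=\{\zeta:\ |\zeta|^2\in\Delta_{n-1},\ |B\zeta|^2\in\Delta_n\},
\end{equation}
and call a path in $\mathcal R_n$ a \emph{crossing} if $|B\zeta|^2$ runs along it from one end of $\Delta_n$ to the other.

Any path with $|\zeta|^2\in\Delta_{n-1}$ on which $\arg\zeta$ changes by $2\pi$ contains a crossing of $\mathcal R_n$. This is because, by Eq.~\eqref{B}, it passes through a point with $|B\zeta|^2=\mu|\zeta|^2>\max\Delta_n$ and another with $|B\zeta|^2=|\zeta|^2/\mu<\min\Delta_n$. In particular, crossings exist. Note also that $\mathcal R_n$ misses the line through the origin on which $|B\zeta|^2=\mu|\zeta|^2$. Hence $\arg B\zeta$ changes by less than $\pi$ along any path in $\mathcal R_n$.

Given a crossing of $\mathcal R_n$, take a subpath on which $|B\zeta|^2$ runs between $I_n-d/2$ and $I_n+d/2$ without leaving that interval. By Eq.~\eqref{Phi}, for large $k$ we have $|\Phi(\zeta)|^2\in\Delta_n$ on this subpath, and $\arg\Phi(\zeta)$ changes along it by at least
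\begin{equation}
k\bigl[L(I_n+d/2)-L(I_n-d/2)-o(1)\bigr]-2\pi .
\end{equation}
Since $L$ is continuous and strictly increasing, this exceeds $2\pi$ for all large $k$, uniformly in $n$. The image of every crossing of $\mathcal R_n$ therefore contains a crossing of $\mathcal R_{n+1}$.

By induction, for each $N$ there is a point of $\mathcal R_{-N}$ whose successive images lie in $\mathcal R_{-N+1},\dots,\mathcal R_N$. Compactness, the continuity of $\Phi$ and a diagonal argument give points $\zeta_n\in\mathcal R_n$ with $\zeta_{n+1}=\Phi(\zeta_n)$ for all $n\in\mathbb Z$. They define an exact chain. By Eq.~\eqref{Phi}, its $n$th lifetime is within $\delta$ of $T_n$ when $k$ is large.

To prove that (a) implies (b), take chains with $k\to\infty$ and $\delta\to0$, and look at their $n$th universes. Each has a first turning point. There Eq.~\eqref{F1} gives $a\leq1$ and $E\leq1$. Since $a^2E$ does not decrease during contraction, $|z|\leq a_1$ at the end of the first leg. We may thus pass to a subsequence along which $|z|^2\to I$ at that point.

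If $I=I_c$, statement (A) shows that the lifetimes tend to infinity, which is excluded. If $I>I_c$, it shows that for large $k$ the solution reaches a state with $H<0$ and $E>1$. From then on $E$ grows, by Eq.~\eqref{mono}, so $H$ never vanishes and no further rip is reached. This is excluded too, and so $I<I_c$.

By (B), the data $\zeta_n$ at the initial rip are bounded and $|B\zeta_n|^2\to I$. Equation~\eqref{Phi} then gives $T_n=T(I)\geq t_u$ and $|\zeta_{n+1}|^2\to I(T_n)$. The same argument in the next universe gives $|B\zeta_{n+1}|^2\to I(T_{n+1})$ along a further subsequence. Condition (b) now follows from Eq.~\eqref{B}, and Theorem 1 is proved.

For long enough lifetimes condition (b) is no restriction at all. By Eq.~\eqref{Tbound}, $T\geq t_u(1-1/\mu)^{-1/2}$ implies $I_c/\mu\leq I(T)<I_c$. Therefore \emph{every} bounded sequence with
\begin{equation}\label{free}
T_n\geq t_u\sqrt{\frac{1+\sin\pi s}{2\sin\pi s}}
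\end{equation}
is realized to any prescribed accuracy. For $w=-4/3$, where the rips are crossed analytically, $\mu=7+4\sqrt3$ and it is enough that $T_n\geq1.04\,t_u$.

Choose any finite number of distinct lifetimes that obey Eq.~\eqref{free}, and take $\delta$ smaller than half their least separation. For one and the same large $k$, every bi-infinite word in these lifetimes is the history of some chain. The model is thus chaotic in the sense of symbolic dynamics, and there is a single chain which contains all finite words.

There are also chains in which no two universes are isometric. The metric of a universe determines $H(t)$ up to translation and reversal of time, since near the rips the comoving observers are singled out by the Ricci tensor. The limit $a^\gamma/H^2\to1$ then fixes $a(t)$. Equations~\eqref{F1} and \eqref{F2} fix $f^2$, and hence the analytic function $f$ up to sign. The crossing rule is invariant under $f\to-f$ and, because $G$ is odd, under time reversal. An isometry between two different universes would therefore make the sequence of lifetimes invariant under a nontrivial shift or a reflection. The word with one lifetime at $n=0,1,3$ and another at all other $n$ has no such symmetry.

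One may ask whether the regularity of the original multiverse is at least safe when no matter is added to it. To see that it is not, remove the scalar fields and consider the metric
\begin{equation}\label{VII}
ds^2=-dt^2+a^2\Bigl[e^{2X_1}\bigl(e^{2\sqrt3X_2}\omega_1^2+e^{-2\sqrt3X_2}\omega_2^2\bigr)+e^{-4X_1}(dx^3)^2\Bigr],\qquad
\omega_1+i\omega_2=e^{-ikx^3/2}(dx^1+i\,dx^2),
\end{equation}
with the phantom fluid at rest. This Bianchi VII$_0$ metric describes a circularly polarized standing gravitational wave of wavenumber $k$ (see Ref.~\cite{King} for this interpretation). It is defined on a cubic torus of side $\ell$ whenever $k\ell/2\pi$ is an integer. Its shear satisfies $\sigma_{ij}\sigma^{ij}=6|\dot X|^2$, and its spatial scalar curvature is $-6W/a^2$, where
\begin{equation}\label{WVII}
W=\frac{k^2}{12}e^{4X_1}\sinh^2\bigl(2\sqrt3X_2\bigr)=k^2X_2^2+O(|X|^3).
\end{equation}
The Einstein equations for this diagonal class A model \cite{Ellis} are exactly Eqs.~\eqref{F1} and \eqref{F2} with this $W$, so our crossing rule applies.

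\medskip
\noindent\textbf{Theorem 2.} \emph{On every cubic torus, for infinitely many $k$, the Einstein equations with only the phantom fluid and $\Lambda$ have an anisotropic solution of the form \eqref{VII} with infinitely many rips in its past. The data of its $n$th universe converge exponentially to those of Ref.~\cite{RMRG} as $n\to-\infty$.}
\medskip

Since $k$ is fixed along such a solution, this means that perturbations as small as we like, together with any number of their derivatives, grow to a fixed size after sufficiently many rips.

For the proof, consider the map that sends $(X,Q)\in\mathbb R^4$ from one rip to the next. It is a smooth local diffeomorphism near its fixed point $0$, which represents the original multiverse. The function $a(t)$ is unperturbed at first order, so by Eq.~\eqref{WVII} the derivative of the map splits into two blocks. In the first, $Q_1$ is constant and $X_1$ is shifted by a multiple of $Q_1$, so both eigenvalues equal $1$. The second block is governed by the linearized equation for $f$, and is therefore conjugate to $d\Phi(0)$. Dividing Eq.~\eqref{Phi} by $|\zeta|$ and letting $\zeta\to0$, we get
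\begin{equation}
d\Phi(0)=e^{-ikL(0)}B+o(1).
\end{equation}
By Eq.~\eqref{B}, the real-linear map $e^{-ikL(0)}B$ has determinant $1$ and trace
\begin{equation}\label{trace}
\frac{2\cos[kL(0)]}{\cos\pi s}.
\end{equation}
Fix a number $c$ with $|\cos\pi s|<c<1$. For all large $k$ with $|\cos kL(0)|\geq c$, the second block has one real eigenvalue outside the unit circle and one inside. Infinitely many multiples of $2\pi/\ell$ satisfy this condition, by Dirichlet's approximation theorem.

We now use the strong unstable manifold theorem \cite{HPS}. Suppose that a fixed point of a smooth local diffeomorphism has one simple eigenvalue of modulus greater than $1$, and all others of modulus at most $1$. Then there is a curve through it, tangent to the expanding eigenvector, whose points converge to it exponentially under backward iteration. In our case the points of this curve close to $0$, other than $0$ itself, have $(X_2,Q_2)\neq0$. The corresponding solutions have nonzero shear, because $\dot X\equiv0$ in Eq.~\eqref{F2} would force $X_2\equiv0$. This proves Theorem 2.

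Equation~\eqref{trace} also shows that the resonance does not die out at short wavelengths. Letting $c\to|\cos\pi s|$, the unstable wavenumbers fill at least a fraction $2\min(s,1-s)$ of the $k$ axis asymptotically. At the centers of the bands the amplitude grows in each universe by a factor that tends to $\sqrt\mu$. The fluid remains homogeneous throughout, so the effect has nothing to do with its imaginary speed of sound.

The scope of these results should be kept in mind. They are classical, and they concern solutions continued through curvature singularities, as does the multiverse from which we started. We do not claim that the spacetime is regular there. Theorem 1 is proved for isotropic scalar waves of a single wavenumber. It cannot simply be carried over to the metric \eqref{VII}, in which $\dot P_1=-2aW$ makes the shear drift from one universe to the next. We have not treated $w=-5/3$, where $G$ is logarithmic and $\mu$ diverges, nor the chain of crunches that arises for $w>-1$.

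In Ref.~\cite{RMRG} it was argued that, since all the universes are classically equivalent, whatever conditions hold in one must hold in all. That equivalence turns out to be a property of one unstable solution. With scalar radiation present, and with the same laws and constants everywhere, a single classical solution can run through any prescribed history of lifetimes allowed by the factor $\mu$.

\end{document}
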